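\documentclass{amsart}
\usepackage{amsmath, amsthm, amssymb}

\theoremstyle{plain}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Cor}[Th]{Corollary}
\newtheorem{Lemma}[Th]{Lemma}
\theoremstyle{definition}
\newtheorem{Rem}[Th]{Remark}
\newtheorem{Ex}[Th]{Example}
\newtheorem{Def}[Th]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\K}{\mathbb K}
\newcommand{\D}{\Delta}
\newcommand{\cC}{\mathcal C}
\newcommand{\cL}{\mathcal L}

\begin{document}

\title[Bounds for toric complete intersection codes]
{An elementary proof of the minimum distance bounds
for toric complete intersection codes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of Soprunov's lower bounds for the
minimum distance of toric complete intersection codes over an arbitrary field.
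The original proof quotes the Toric Euler--Jacobi theorem from the theory of
residues and duality. We derive that theorem from textbook commutative algebra
and one computation with Frobenius powers. Both bounds then follow from a
single product of polynomials.
\end{abstract}

\maketitle

\section{Introduction}

This note is prompted by the work of Soprunov \cite{So} on codes obtained by
evaluating polynomials at the points of a zero-dimensional complete
intersection~$S$. Suppose first that $S\subset\mathbb P^n$ is cut out by forms
of degrees $d_1,\dots,d_n$, and put $s=d_1+\dots+d_n-n-1$. Gold, Little, and
Schenck \cite{GLS} deduced from the Cayley--Bacharach theorem that forms of
degree $a\leq s$ give a code of minimum distance at least $s-a+2$. Ballico and
Fontanari \cite{BF} raised this to $n(s-a)+2$ for points in linearly general
position.

Soprunov extended both results to the solution set $S$ of a non-degenerate
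Laurent polynomial system $f_1=\dots=f_n=0$ with Newton polytopes
$P_1,\dots,P_n$. Let $P^\circ$ be the interior of $P_1+\dots+P_n$, and let
$\cC_A$ be the code given by the polynomials with exponents in a set $A$. His
main results \cite[Theorems 3.5 and 3.9]{So} are
$$d(\cC_A)\geq m+2\quad\text{if }\ A+\D_1+\dots+\D_m\subseteq P^\circ,$$
where the $\D_i$ are primitive simplices, and
$$d(\cC_A)\geq(|Q\cap\Z^n|-1)k+2\quad\text{if }\ A+kQ\subseteq P^\circ,$$
where $S$ is in general position with respect to the polytope $Q$.

The proof in \cite{So} has two parts. One is an interpolation argument, which
for the second bound goes through a Horace lemma and an induction. The other,
much deeper, is quoted. It is the Toric Euler--Jacobi theorem
$$\sum_{p\in S}h(p)/J(p)=0,$$
where $J$ is the toric Jacobian and $h$ has exponents in $P^\circ$. Over
$\mathbb C$ this is due to Khovanskii \cite{Kh}. It was generalized by Cattani
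and Dickenstein \cite{CD} and, by analytic methods, by Vidras and Yger
\cite{VY}. D'Andrea and Dickenstein \cite{DD} give a recent account and a
converse. Codes require positive characteristic, and for this both \cite{So} and
its sequel \cite{CeS} rely on Section~14 of Kunz's book \cite{Ku}, which rests on
residues and duality for projective varieties and on toric geometry.

In this note we prove both parts directly, with no toric variety, cohomology,
residue theory, or mixed volume. A substitution reduces the Euler--Jacobi
theorem to the case where $h=1$ and every $P_i$ has the origin in its interior.
Deform each $p\in S$ to a power series solution $u_p$ of $f_i=y_i$,
$1\leq i\leq n$, and pick a non-zero term $c_bt^b$ of~$J$. The series
$\sum_p u_p^{-b}$ is the trace of an integral element, so it is a polynomial. On
the other hand, if $q$ is a large power of the characteristic, its coefficient
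at $(y_1\cdots y_n)^{q-1}$ is
$$c_b\Big(\sum_{p\in S}1/J(p)\Big)^q.$$
Hence the sum is zero. Characteristic zero follows by reduction modulo a prime.

We have not seen this derivation before, but its ingredients are known.
Treating a sum of residues as a trace is classical \cite[Ch.~5]{GH}.
Lemma~\ref{L:det} is Glynn's determinant identity \cite{Gl}, written for prime
powers; a proof by elementary matrices also appears in \cite{CS}.
Lemma~\ref{L:frob} is an explicit form of the fact that the Cartier operator
does not depend on coordinates (see \cite[Sec.~3]{BS}). Isolating one monomial
by a high Frobenius power, and combining Frobenius with a field trace, are
familiar from the theory of $F$-singularities \cite{HH,ST}. The product that
replaces the Horace lemma is Castelnuovo's argument for points in general
position \cite[Ch.~2, Sec.~3]{GH}; a special case is used in
\cite[Lemma~3.4]{So}.

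Section~\ref{S:prelim} sets up the notation and lists the textbook facts we use.
Section~\ref{S:EJ} proves the Euler--Jacobi theorem. Section~\ref{S:bounds}
proves the two bounds, Corollaries~\ref{C:noass} and~\ref{C:ass}. We end with
two examples and some remarks.

\section{Preliminaries}\label{S:prelim}

\subsection{Evaluation codes}

Let $\K$ be any field and $R=\K[t_1^{\pm1},\dots,t_n^{\pm1}]$. For
$A\subset\R^n$ put $A_\Z=A\cap\Z^n$, and let $\cL(A)\subset R$ be the span of the
monomials $t^a$ with $a\in A_\Z$.

Let $f_1,\dots,f_n\in R$ have $n$-dimensional Newton polytopes $P_1,\dots,P_n$,
and put $P=P_1+\dots+P_n$. Interiors are denoted by $P^\circ$ and $P_i^\circ$.
For $w\in\R^n$ let $f_i^w$ be the sum of those terms of $f_i$ whose exponents
minimize $\langle w,\cdot\rangle$ on $P_i$. Let $S$ be the set of common zeros of
the $f_i$ in $(\overline\K^*)^n$, and let
$$J=\det\Big(t_j\frac{\partial f_i}{\partial t_j}\Big)=\sum_a c_at^a$$
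be the {\it toric Jacobian}. The standing hypotheses of \cite{So} are as follows.

\smallskip
\noindent{\bf Assumptions:}
\begin{enumerate}
\item for every $w\neq0$ the polynomials $f_1^w,\dots,f_n^w$ have no common zero
in $(\overline\K^*)^n$;
\item $J(p)\neq0$ for every $p\in S$;
\item $S\subset(\K^*)^n$.
\end{enumerate}
By (2) the points of $S$ are isolated, so $S$ is finite.

\begin{Def}
For $A$ contained in a lattice translate of $P^\circ$, the {\it toric complete
intersection code} $\cC_A$ consists of the words $(h(p))_{p\in S}$ with
$h\in\cL(A)$. Its {\it minimum distance} $d(\cC_A)$ is the least number of
non-zero entries in a non-zero word.
\end{Def}

\subsection{Facts from commutative algebra}\label{S:facts}

Write $y=(y_1,\dots,y_n)$. Besides the Nullstellensatz we use the following.

\begin{enumerate}
\item[(a)] The integral closure of $\K[y]$ in a finite extension $L$ of $\K(y)$
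is a finitely generated $\K[y]$-module, and is an intersection of discrete
valuation rings with fraction field $L$ \cite[Cor.~13.13 and Sec.~11.2]{E}.
\item[(b)] The $(y)$-adic completion of a finitely generated $\K[y]$-module $M$
is $M\otimes_{\K[y]}\K[[y]]$ \cite[Thm.~7.2]{E}.
\item[(c)] A field that is finitely generated as a ring is finite
\cite[Thm.~4.19]{E}.
\item[(d)] (Formal inverse function theorem.) Under (2) and (3), for each
$p\in S$ there is a unique $u_p\in\K[[y]]^n$ with
$$u_p(0)=p,\qquad f_i(u_p)=y_i\quad(1\leq i\leq n),$$
and $g\mapsto g(u_p)$ identifies the completion of $R$ at $p$ with $\K[[y]]$.
\end{enumerate}
One finds $u_p$ degree by degree, each time inverting the matrix
$(\partial f_i/\partial t_j)(p)$. So its coefficients lie in the ring generated
by the coefficients of the $f_i$, the coordinates of $p$ and their inverses, and
$1/J(p)$.

\section{The Toric Euler--Jacobi theorem}\label{S:EJ}

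We begin with the step that uses non-degeneracy.

\begin{Lemma}\label{L:trace}
Assume (1)--(3), and suppose $0\in P_i^\circ$ for all $i$. Then for every
$g\in R$ the series $\sum_{p\in S}g(u_p)$ is a polynomial in $y$.
\end{Lemma}

\begin{proof}
We may assume $S\neq\emptyset$. Then the $f_i$ are algebraically independent,
because $f_i(u_p)=y_i$. Identify $y_i$ with $f_i$, so that $\K[y]\subset R$ and
$\K(t)$ is finite over $\K(y)$.

Let $V\supset\K[y]$ be a discrete valuation ring of $\K(t)$ with uniformizer
$\pi$. Write $t_j=\pi^{w_j}\xi_j$ with $\xi_j\in V^*$. If $w\neq0$, the minimum
$m_i$ of $\langle w,\cdot\rangle$ on $P_i$ is negative. As $f_i\in V$, we get
$$f_i^w(\xi)\equiv\pi^{-m_i}f_i\equiv0\pmod\pi\quad\text{for all }i.$$
This is impossible, since by (1) the $f_i^w$ generate the unit ideal of $R$. Thus
$w=0$ and $R\subset V$. By (a), $R$ is a finitely generated $\K[y]$-module.

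By (b), $R\otimes_{\K[y]}\K[[y]]$ is the completion of $R$ along
$(f_1,\dots,f_n)$, which is the product of its completions at the points of $S$.
By (d) this is $\K[[y]]^S$, and $g$ corresponds to $(g(u_p))_{p\in S}$. Extending
scalars to the fraction field of $\K[[y]]$, we see that $\sum_pg(u_p)$ is the
trace of $g$ from $\K(t)$ to $\K(y)$. Since $g$ is integral over the integrally
closed ring $\K[y]$, its trace lies in $\K[y]$.
\end{proof}

The next two lemmas compute one coefficient of $u_p^{-b}$ in positive
characteristic.

\begin{Lemma}\label{L:det}
Let $q$ be a power of a prime $\ell$. Let $M=(m_{ij})$ be an $n\times n$ matrix
over a commutative ring of characteristic $\ell$, and let $z_1,\dots,z_n$ be
elements of that ring with $z_j^q=0$. Then
$$\prod_{i}\Big(\sum_jm_{ij}z_j\Big)^{q-1}=(\det M)^{q-1}\prod_jz_j^{q-1}.$$
\end{Lemma}

\begin{proof}
It suffices to treat a matrix of indeterminates. So we may work in
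$F[z]/(z_1^q,\dots,z_n^q)$, where $F$ is a field and $M\in\mathrm{GL}_n(F)$. The
entries of $Mz$ again have zero $q$-th powers, so the matrices satisfying the
identity are closed under products. They include the diagonal matrices, and also
the elementary ones, as $(z_i+cz_j)^{q-1}z_j^{q-1}=z_i^{q-1}z_j^{q-1}$. These
generate $\mathrm{GL}_n(F)$.
\end{proof}

Let $[\phi]_q$ denote the coefficient of $(y_1\cdots y_n)^{q-1}$ in a series
$\phi$.

\begin{Lemma}\label{L:frob}
Let $f_1,\dots,f_n$ be any Laurent polynomials over a field $\F$ of
characteristic $\ell>0$, with toric Jacobian $J=\sum c_at^a$. Let
$u\in\F[[y]]^n$ satisfy $u(0)=p\in(\F^*)^n$ and $f_i(u)=y_i$ for all $i$. Then for
each $b\in\Z^n$ and all large powers $q$ of $\ell$,
$$J(p)^q\,[u^{-b}]_q=c_b.$$
\end{Lemma}

\begin{proof}
For large $q$ there is a set $E$ of representatives of $\Z^n/q\Z^n$ containing
$b$ and all the exponents of $J$. The monomials $t^a$, $a\in E$, form a basis of
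$$B=\F[t_1^{\pm1},\dots,t_n^{\pm1}]/(t_1^q-p_1^q,\dots,t_n^q-p_n^q).$$
We compute in $B[y]/(y_1^q,\dots,y_n^q)$. Here $u_j^q=p_j^q=t_j^q$. So $t^au^{-a}$
depends only on $a$ modulo $q$, and the elements $z_j=u_j/t_j-1$ satisfy
$z_j^q=0$. Substituting $u_j=t_j(1+z_j)$ into $y_i=f_i(u)$ gives
$$y_i-f_i(t)=\sum_jt_j\frac{\partial f_i}{\partial t_j}\,z_j
+(\text{terms of degree}\geq2\text{ in }z).$$
Raise these equations to the power $q-1$ and multiply them. Monomials in $z$ of
degree above $n(q-1)$ vanish, so only the linear terms contribute. By
Lemma~\ref{L:det} and the identity $(x-1)^{q-1}=1+x+\dots+x^{q-1}$,
$$\prod_i\big(y_i-f_i(t)\big)^{q-1}=J^{q-1}\prod_jz_j^{q-1}
=J^{q-1}\sum_{a\in E}t^au^{-a}.$$
Take the coefficient of $(y_1\cdots y_n)^{q-1}$, which is $1$ on the left, and
multiply by $J$. Since $J^q=J(p)^q$ in $B$, we obtain
$$J=J(p)^q\sum_{a\in E}[u^{-a}]_q\,t^a\quad\text{in }B.$$
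Now compare the coefficients of $t^b$.
\end{proof}

\begin{Th}[Toric Euler--Jacobi theorem]\label{T:EJ}
Assume (1)--(3). Then $\sum_{p\in S}h(p)/J(p)=0$ for every $h\in\cL(P^\circ)$.
\end{Th}

\begin{proof}
We may assume that $\K$ is algebraically closed and $S\neq\emptyset$.

\smallskip
{\it Step 1: $h=1$ and $0\in P_i^\circ$ for all $i$.} Put
$\sigma=\sum_p1/J(p)$ and choose $b$ with $c_b\neq0$. By Lemma~\ref{L:trace},
$G=\sum_pu_p^{-b}$ is a polynomial. If $\K$ has characteristic $\ell>0$, then for
a large power $q$ of $\ell$ Lemma~\ref{L:frob} gives
\begin{equation}\label{e:key}
0=[G]_q=\sum_{p\in S}\frac{c_b}{J(p)^q}=c_b\,\sigma^q,
\end{equation}
so $\sigma=0$.

Suppose $\K$ has characteristic zero and $\sigma\neq0$. Let $\Lambda\subset\K$ be
the ring generated by the coefficients of the $f_i$, the elements $p_j^{\pm1}$
and $1/J(p)$ for $p\in S$, and $1/(c_b\sigma)$. All the $u_p$ have coefficients in
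$\Lambda$. Reduce modulo a maximal ideal of $\Lambda$; by (c) the residue field
is finite. The reduction of $G$ is a polynomial, and Lemma~\ref{L:frob} applies
to the reduction of each $u_p$. So \eqref{e:key} holds in the residue field. This
is a contradiction, as $c_b$ and $\sigma$ are units of $\Lambda$.

\smallskip
{\it Step 2: the general case.} By linearity let $h=t^a$ with
$a\in P^\circ\cap\Z^n$. Since $P^\circ=P_1^\circ+\dots+P_n^\circ$, we can write
$a=a_1+\dots+a_n$ with $a_i\in P_i^\circ$. Take a large integer $N$ that is
non-zero in $\K$. Moving $a_1,\dots,a_{n-1}$ slightly and adjusting $a_n$, we may
assume that all $Na_i$ lie in $\Z^n$. Put
$$\tilde f_i=t^{-Na_i}f_i(t_1^N,\dots,t_n^N).$$
The Newton polytope $N(P_i-a_i)$ of $\tilde f_i$ has the origin in its interior.
The new system satisfies (1), because
$\tilde f_i^w=t^{-Na_i}f_i^w(t_1^N,\dots,t_n^N)$. Its solutions are the points $x$
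with $(x_1^N,\dots,x_n^N)=p\in S$, and there are $N^n$ of them for each $p$. As
$f_i(p)=0$, its toric Jacobian at such a point is
$\tilde J(x)=N^np^{-a}J(p)\neq0$. Step~1 now gives
$$0=\sum_x\frac1{\tilde J(x)}=\sum_{p\in S}\frac{p^a}{J(p)},$$
as required.
\end{proof}

\section{Bounds for the minimum distance}\label{S:bounds}

As usual, a set $T\subseteq S$ {\it imposes independent conditions} on a space
$\cL\subset R$ if every function $T\to\K$ is the restriction of an element of
$\cL$. Both bounds are cases of one statement.

\begin{Th}\label{T:main}
Assume (1)--(3). For $1\leq i\leq k$ let $Q_i\subset\R^n$, and let $r_i\geq0$ be an
integer such that every set of at most $r_i+1$ points of $S$ imposes independent
conditions on $\cL(Q_i)$. If $v+A+Q_1+\dots+Q_k\subseteq P^\circ$ for some
$v\in\Z^n$, then
$$d(\cC_A)\geq r_1+\dots+r_k+2.$$
\end{Th}

\begin{proof}
Suppose $h\in\cL(A)$ is non-zero at $p\in S$ and at no more than $r_1+\dots+r_k$
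other points of $S$. Split these other points into sets $T_1,\dots,T_k$ with
$|T_i|\leq r_i$. Choose $g_i\in\cL(Q_i)$ equal to $0$ on $T_i$ and to $1$ at $p$.
Then $t^vhg_1\cdots g_k$ lies in $\cL(P^\circ)$ and is non-zero at exactly one
point of $S$. This contradicts Theorem~\ref{T:EJ}.
\end{proof}

A {\it primitive simplex} is the convex hull of $0$ and a basis $v_1,\dots,v_n$
of $\Z^n$.

\begin{Cor}[{\cite[Theorem 3.5]{So}}]\label{C:noass}
Assume (1)--(3), and let $\D_1,\dots,\D_m$ be primitive simplices. If a lattice
translate of $A+\D_1+\dots+\D_m$ lies in $P^\circ$, then $d(\cC_A)\geq m+2$.
\end{Cor}

\begin{proof}
The space $\cL(\D_i)$ contains the constants and monomials
$t^{v_1},\dots,t^{v_n}$ that separate the points of the torus. So
Theorem~\ref{T:main} applies with $Q_i=\D_i$ and $r_i=1$.
\end{proof}

The second bound concerns an $n$-dimensional polytope $Q$ with the following
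property.

\smallskip
\noindent{\bf Assumption:}
\begin{enumerate}
\item[(4)] every set of at most $|Q_\Z|$ points of $S$ imposes independent
conditions on $\cL(Q)$.
\end{enumerate}

\begin{Cor}[{\cite[Theorem 3.9]{So}}]\label{C:ass}
Assume (1)--(4), and let $k\geq0$ be an integer. If a lattice translate of
$A+kQ$ lies in $P^\circ$, then $d(\cC_A)\geq(|Q_\Z|-1)k+2$.
\end{Cor}

\begin{proof}
By convexity $kQ$ is the sum of $k$ copies of $Q$. Apply Theorem~\ref{T:main}
with $Q_i=Q$ and $r_i=|Q_\Z|-1$. (If $Q_\Z$ is empty and $k\geq1$, the bound is
trivial.)
\end{proof}

\begin{Rem}\label{R:four}
In \cite{So} assumption (4) is worded for sets of exactly $|Q_\Z|$ points, and it
is tacit that $S$ contains such a set. The two wordings then agree, since
independence passes to subsets. Example~\ref{Ex:four} shows that the assumption
cannot be allowed to hold vacuously.
\end{Rem}

\section{Examples}

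Our first example checks Lemmas~\ref{L:trace} and~\ref{L:frob} by hand.

\begin{Ex}
Let $n=1$ and $f=t+t^{-1}-c$, where $c^2\neq4$ and $\K$ is algebraically closed of
odd characteristic. Then $S=\{p,p^{-1}\}$ and $J=t-t^{-1}$. The two series
solutions are $u=u_p$ and $u^{-1}$, so for $b=1$ we get $G=u^{-1}+u=y+c$. Put
$\delta=(u-u^{-1})^2=(y+c)^2-4$, and let $q\geq 3$ be a power of the
characteristic. Modulo $y^q$ we have
$$J(p)^q(u-u^{-1})\equiv(u-u^{-1})^{q+1}=\delta^{(q+1)/2},$$
and $[\delta^{(q+1)/2}]_q=\binom{q+1}2c^2-2(q+1)=-2$. Since
$2u^{-1}=y+c-(u-u^{-1})$, it follows that $J(p)^q[u^{-1}]_q=1$. This is the
coefficient of $t$ in $J$.
\end{Ex}

The second example explains Remark~\ref{R:four}.

\begin{Ex}\label{Ex:four}
Let $\D$ be the standard triangle, and let $S\subset(\mathbb C^*)^2$ be the
intersection of a general line and a general quartic. Then $P=5\D$ and $|S|=4$.
For $A=\{(1,1)\}$ and $Q=2\D$ we have $A+Q\subset P^\circ$ and $|Q_\Z|=6$. A
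condition on six-point subsets of $S$ is vacuous, while the bound
$d(\cC_A)\geq7$ fails for this non-zero code of length four.
\end{Ex}

\section{Conclusion and further work}

We have proved both bounds of \cite{So} under their original hypotheses and over
every field, together with the vanishing theorem on which they depend.
Theorem~\ref{T:main} also lets one combine simplices and several polytopes $Q$ in
one estimate.

Our proof of Theorem~\ref{T:EJ} uses that the roots are simple and that each
$P_i$ is $n$-dimensional. Both conditions are part of the definition of the
codes, but over $\mathbb C$ the Euler--Jacobi theorem holds more generally
\cite{CD,DD}. It would be interesting to have an equally elementary treatment of
that case.

\end{document}
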